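# Thin helical vortices: a second-order rotation law valid for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study helical solutions of the three-dimensional Euler equations with a vortex core of size $\epsilon$. Guo and Zhao proved that, on a bounded time interval, such a vortex stays concentrated and rotates with speed $c\log(1/\epsilon)+O(1)$. We prove this for all time, under weaker hypotheses, and we quantify the $O(1)$ term. At every instant the angular speed differs from an explicit constant by at most an explicit multiple of a conserved energy deficit, plus a small remainder. The multiple is optimal. For a round core, the position is determined with error $O(\epsilon^2+t\,\epsilon^2\log(1/\epsilon))$, and the shape is stable for all time.

## 1. Introduction

### 1.1 Setting

Identify $\mathbb R^2$ with $\mathbb C$. Write $x^\perp=ix$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\langle x\rangle=\sqrt{1+|x|^2}$ and $R_ax=e^{-ia}x$. Let $\xi=(x_2,-x_1,1)$.

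The vorticity field $\xi\,w(R_{-x_3}x,t)$ solves the Euler equations in $\mathbb R^3$ when $w$ solves the two-dimensional helical Euler equation of [GZ1, GZ2]. As checked in §2, that equation is

$$\partial_tw+u\cdot\nabla w=0,\qquad u(x)=-\frac1{2\pi}\int\nabla_x^\perp K(x,y)\,w(y)\,dy,\tag{1}$$

$$K(x,y)=\lim_{N\to\infty}\left(\frac12\int_{-N}^N\frac{1+x\cdot R_ay}{\sqrt{|x-R_ay|^2+a^2}}\,da-\log 2N\right).\tag{2}$$

We abbreviate $\iint k(x,y)w(x)w(y)\,dx\,dy$ to $\iint k\,ww$. We put $L=\log(1/\epsilon)$ and $p(t)=\int xw(x,t)\,dx$.

We use the following theorem from [GZ1]. If $\langle x\rangle^2w_0\in L^1\cap L^\infty$, then (1) has a unique global weak solution in that class. It is transported by an area-preserving flow, and it conserves $\int|x|^2w$ and the energy $E=\iint K\,ww$. All solutions below are of this kind.

### 1.2 Previous results

Guo and Zhao [GZ2] consider data $0\le w_0\le C\epsilon^{-2}$ with unit mass, energy $\sqrt2L+O(1)$, barycentre $(1,0)$, second and fourth moments $1+O(\epsilon)$, and a small far tail. They work on a fixed interval $[0,T)$, with constants depending on $T$. They show that the $\langle x\rangle^2$-weighted mass outside a disc of radius $\epsilon^{1-\alpha}$ is $O(1/(\alpha L))$, and that

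$$p(t)=\exp\Big(-\frac{iLt}{4\pi\sqrt2}\Big)+O(t).$$

To my knowledge this is still the best result for general helical data. Its position error is small only when $t$ is small.

Several interacting helices are treated in [DLM, CFQW], for times $O(1/L)$ or shorter. Special rigidly rotating solutions are constructed in [DPMW].

For the parallel problem of vortex rings, Guo, Jeong and Zhao [GJZ] proved all-time concentration and the leading-order speed, with position error $O(1+t)$. The $O(1)$ term of the speed is known for steady rings [F, AW], and formally for helices [MS, R]. I know of no earlier result that determines it for a general class of unsteady Euler solutions, in either geometry.

### 1.3 New results

Fix $A\ge1$. Set $r_0=(\int|x|^2w_0)^{1/2}$ and $b_0=\langle r_0\rangle$. Call $w_0$ *admissible* if

$$0\le w_0\le A\epsilon^{-2},\qquad\int w_0=1,\qquad A^{-1}\le r_0\le A,\qquad E\ge b_0L-A.\tag{3}$$

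Throughout, $\epsilon\le\epsilon_0(A)$. Unless stated otherwise, constants depend only on $A$. They never depend on time.

**Theorem 1 (all time).** For admissible data there are a function $\theta\in C^1([0,\infty))$ and points $x_c(t)$ such that, with $q(t)=r_0e^{i\theta(t)}$, for all $t\ge0$,

$$\int_{|x-x_c|\ge R\epsilon}\langle x\rangle^2w\le\frac C{\log R}\qquad(1<R\le1/\epsilon),\tag{4}$$

$$|x_c-q|+|p-q|+\int|x-q|^2w\le\frac CL,\tag{5}$$

$$\Big|\dot\theta+\frac L{4\pi b_0}\Big|\le C.\tag{6}$$

This extends the theorem of [GZ2] to $T=\infty$, up to an additive $O(1/L)$ in the position. It needs no fourth moment or far-tail hypothesis, and it gives concentration at the scale $\epsilon$ itself.

The main result concerns the next order. Let $g^*$ denote the symmetric decreasing rearrangement of $g$, also viewed as a function of the radius. Put

$$\Lambda(g)=\iint\log\frac1{|x-y|}\,g^*g^*,\qquad |h|_x^2=\langle x\rangle|h|^2-\frac{(h\cdot x^\perp)^2}{\langle x\rangle}.$$

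The metric $|\cdot|_x$ has determinant one. Its small discs are, to leading order, the horizontal sections of round helical tubes. With $b=\langle r\rangle$, define

$$S(r)=\frac32b\log b+(b-1)\log2+\int_0^\infty\left[\frac{1+r^2\cos a}{\sqrt{a^2+4r^2\sin^2(a/2)}}-\frac{1+(b-1)\mathbf 1_{a<1}}a\right]da,\tag{7}$$

where the integral is improper at infinity. The *predicted speed* $\Omega$ and the *deficit* $D$ are

$$\Omega=\frac1{4\pi}\left(\frac{\Lambda(w_0)}{b_0}+\frac{S'(r_0)}{r_0}\right),\qquad D=\Lambda(w_0)-\frac{E-S(r_0)}{b_0}.\tag{8}$$

Both are conserved. Write $D_+=\max(D,0)$.

**Theorem 2 (second-order law).** Let $w_0$ be admissible, and assume one of the following.

- **(a)** $\int|x|^2w_0^*\le A\epsilon$. In this case set $\rho=\epsilon^{1/4}$.
- **(b)** $|\{w_0>0\}|\le A\epsilon^2$. In this case set $\rho=\epsilon^2L$.

Then $-C\rho\le D\le C$, and for all $t\ge0$,

$$|\dot\theta+\Omega|\le\big(1+CL^{-1/2}\big)\frac{D_+}{4\pi b_0}+C\rho,\tag{9}$$

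$$|p-q|+\int|x-q|^2w\le C\,\frac{D_++\rho}L.\tag{10}$$

In case (b) the shape of the core is also stable:

$$\inf_{x_*}\int\big|w(x,t)-w_0^*(|x-x_*|_{x_*})\big|\,dx\le C(D_++\rho)^{1/2}.\tag{11}$$

Every datum allowed in [GZ2] is admissible and satisfies (a), because $\int|x|^2w_0^*\le\int|x-p(0)|^2w_0=O(\epsilon)$.

**Corollary 3.** Let $\zeta\ge0$ be bounded and compactly supported, with $\int\zeta=1$ and $\int x\zeta=0$. Let $w_0=\epsilon^{-2}\zeta((x-x_0)/\epsilon)$, where $r=|x_0|>0$. Put

$$\Omega_\epsilon=\frac1{4\pi}\left(\frac{L+\Lambda(\zeta)}{\langle r\rangle}+\frac{S'(r)}r\right),\qquad D_\zeta=\Lambda(\zeta)-\iint\log\frac1{|x-y|_{x_0}}\,\zeta\zeta\ \ge0.$$

Then, with $C=C(\zeta,r)$, for all $t\ge0$,

$$|p(t)-x_0e^{-i\Omega_\epsilon t}|\le\Big(\frac{rD_\zeta}{4\pi\langle r\rangle}+\frac C{\sqrt L}\Big)t+\frac CL.$$

If the core is *round*, meaning $\zeta(x)=\zeta^*(|x|_{x_0})$, then

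$$|p(t)-x_0e^{-i\Omega_\epsilon t}|\le C\epsilon^2(1+Lt),\qquad\int|x-p(t)|^2w\le C\epsilon^2.$$

Thus a round core is located with error $o(1)$ for times $o(\epsilon^{-2}/L)$.

As a non-round example, take $r=1$ and $\zeta=\zeta^*$. Then $D_\zeta$ is the mean of $\log|h|_{x_0}$ over the unit circle, namely $\log\frac{2^{1/4}+2^{-1/4}}2<0.015$. The coefficient of $t$ is then below $10^{-3}$ for small $\epsilon$.

**Theorem 4 (optimality).** Fix $r_0,r_s,D_0>0$ with $r_s\ne r_0$, and let $Q=\langle r_s\rangle^2/b_0^2$. For small $\epsilon$ there are vortex patches of height $(\pi\epsilon^2)^{-1}$, area $\pi\epsilon^2$, second moment $r_0^2$ and deficit $D_0$ such that, whenever $T_\epsilon=o(L)$,

$$\sup_{0\le t\le T_\epsilon}\Big|\dot\theta+\Omega+\frac{D_0}{4\pi b_0}\cdot\frac{Q-3}{Q+3}\Big|\longrightarrow0\qquad(\epsilon\to0).$$

Taking $r_s$ large shows that the constant $1/(4\pi b_0)$ in (9) cannot be lowered. Moreover, these patches have the same energy, second moment and rearrangement for every $r_s$. So no function of these invariants gives the speed up to $o(1)$ for all admissible data.

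These examples start with a small satellite vortex. They do not decide whether the term $D_\zeta t$ in Corollary 3 can be removed for non-round profiles by a different choice of speed. I leave that open.

**Method and credit.** Obtaining concentration from energy goes back to [T, BCM], and weighted versions appear in [GZ2, GJZ]. Rearrangement deficits are used for planar vortices in [CW] and the works cited there. Lemma 8 adapts the second-moment argument of Yan and Yao [YY].

The new step is the choice of the phase $\theta$. Its derivative can be expressed through conserved quantities and the second moment of the vorticity lying outside the core. The deficit controls that moment with a sharp constant.

## 2. The kernel

We first check (1). Let $Y_a=(R_ay,a)$ and

$$\mathbf A_y(X)=\lim_{N\to\infty}\Big(\frac1{4\pi}\int_{-N}^N\frac{\xi(Y_a)}{|X-Y_a|}\,da-\frac{\log2N}{2\pi}e_3\Big).$$

Its curl $U$ is the Biot–Savart field of the helix through $y$. The velocity kernel in [GZ2, §2] is $(U_1,U_2)+x^\perp U_3$, evaluated at $X=(x,0)$.

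The field $\mathbf A_y$ is invariant under the screw motions generated by $\xi$. Cartan's formula therefore gives $\nabla(\xi\cdot\mathbf A_y)=\xi\times U$. Since $2\pi\,\xi\cdot\mathbf A_y=K(x,y)$ at $X=(x,0)$, the first two components give (1). The same formula for $\xi\cdot\mathbf A_y$ identifies the pseudo-energy of [GZ1, GZ2] with $E$. A different normalization of the Green function would only add a constant to it.

The kernel $K$ is symmetric and invariant under simultaneous rotations.

**Lemma 5.**

1. $\big|K(x,y)-\langle y\rangle\log_+\frac1{|x-y|}\big|\le C\langle x\rangle^2\langle y\rangle^2$.
2. $K$ is smooth off the diagonal. If $|x|\le R$ and $|x-y|\ge1/R$, then $|\nabla_xK|\le C_R\langle y\rangle^2$.
3. Let $z,z'$ be the coordinates of $x,y$ in any smooth chart, and put $c=(z+z')/2$ and $h=z-z'$. Regard $b=\langle x\rangle$, $S=S(|x|)$ and the metric $|\cdot|_x$ as defined in the chart. Then $S\in C^3$ and, locally uniformly in $c$, for small $h$,

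$$K=b(c)\log\frac1{|h|_c}+S(c)+\mathcal R,\qquad|\mathcal R|+|\nabla_c\mathcal R|+|h||\nabla_h\mathcal R|\le C|h|^2\log\frac1{|h|}.\tag{12}$$

*Proof.* Put $n=1+x\cdot R_ay$ and $\delta=(|x-R_ay|^2+a^2)^{1/2}$. Then

$$2K=\int_{-1}^1\frac n\delta\,da+\int_{|a|>1}n\Big(\frac1\delta-\frac1{|a|}\Big)da+2(x\cdot y)\int_1^\infty\frac{\cos a}a\,da-2\log2.\tag{13}$$

We have

$$|n|\le\langle x\rangle\langle y\rangle,\qquad\Big|\frac1\delta-\frac1{|a|}\Big|\le\frac{|x|+|y|}{a^2},\qquad|x-y|\le\min(\langle x\rangle,\langle y\rangle)\,\delta.$$

The last bound follows from $|x-y|\le|x-R_ay|+|a|\min(|x|,|y|)$. The last three terms of (13) are smooth everywhere and are $O(\langle x\rangle^2\langle y\rangle^2)$. These bounds prove part 1 for $|x-y|\ge1$. Together with $|\nabla_x\delta^{-1}|\le\delta^{-2}$, they prove part 2.

Now let $|x-y|\le1$ and $b=\langle y\rangle$. Define

$$\delta_0^2=|x-y+ay^\perp|^2+a^2=b^2(a-a_0)^2+\Delta_0.$$

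Here $|a_0|\le|x-y|/2$, and $\Delta_0=|x-y|_y^2/b$ lies between $|x-y|^2/b^2$ and $|x-y|^2$. We have $|\delta-\delta_0|\le a^2|y|/2$, $\ \delta,\delta_0\ge|a|$, and $|n-b^2|\le|y|\delta$. Hence $|n/\delta-b^2/\delta_0|\le2b^3$. For $0<\kappa\le1$ this gives

$$\frac12\int_{-\kappa}^\kappa\frac n\delta\,da=\frac b2\sum_\pm\operatorname{arsinh}\frac{b(\kappa\pm a_0)}{\sqrt{\Delta_0}}+O(\kappa b^3).\tag{14}$$

Taking $\kappa=1$ completes part 1.

For part 3, note that when $x=y$, the function $a\mapsto\delta^2$ has a nondegenerate minimum at $0$, where $\delta^2=b^2a^2+O(a^4)$. The Morse lemma with parameters gives a smooth local change of variable $a\mapsto s$ with $\delta^2=\Delta(x,y)+s^2$. The function $\Delta=\min_a\delta^2$ is smooth and symmetric, and $\Delta=\Delta_0+O(|x-y|^3)$. Thus, up to a smooth function,

$$K=\int_{-s_0}^{s_0}\frac{G(s,x,y)}{\sqrt{\Delta+s^2}}\,ds,\qquad G\text{ smooth},\quad G(0,y,y)=\frac b2.$$

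Expand $G$ in $s$ through order six. The remainder contributes a $C^3$ function, since $|s|^7(\Delta+s^2)^{-7/2}\le1$. Odd powers integrate to zero. Integration by parts and induction show that $\int_{-s_0}^{s_0}s^{2j}(\Delta+s^2)^{-1/2}ds$ equals $c_j\Delta^j\log\Delta$ plus a smooth function of $\Delta$, with $c_0=-1$. Therefore

$$K=-\tfrac12\beta\log\Delta+\sigma,\qquad\beta,\sigma\in C^3,\qquad\beta(y,y)=b.$$

We may symmetrize $\beta$ and $\sigma$. Then $\beta,\sigma,\Delta$ are even in $h$, so

$$\beta=b(c)+O(|h|^2),\qquad\sigma=\sigma|_{h=0}+O(|h|^2),\qquad\Delta=\frac{|h|_c^2}{b(c)}\big(1+O(|h|^2)\big).$$

Each $O(|h|^2)$ bound persists under $\nabla_c$ and $|h|\nabla_h$. This proves (12) with $S=\sigma|_{h=0}+\frac b2\log b$.

Finally, letting $x\to y$ in (2) and (14) gives

$$\sigma(y,y)=b\log(2b\kappa)+\lim_{N\to\infty}\Big(\int_\kappa^N\frac n\delta\Big|_{x=y}da-\log2N\Big)+O(\kappa).$$

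Letting $\kappa\to0$ gives (7). ∎

For $F\in C_c^\infty(\mathbb R^2)$ set

$$X_F=-\nabla^\perp F,\qquad K_F=X_F(x)\cdot\nabla_xK+X_F(y)\cdot\nabla_yK.$$

Symmetrizing the weak form of (1) gives

$$\frac d{dt}\int Fw=-\frac1{4\pi}\iint K_F\,ww.\tag{15}$$

Near the diagonal, $K_F=\frac12(X_F(x)+X_F(y))\cdot\nabla_cK+(X_F(x)-X_F(y))\cdot\nabla_hK$. So if $F$ is supported in $\{|x|\le R\}$, Lemma 5 gives

$$|K_F|\le C_R\Big(\|F\|_{C^2}\langle x\rangle^2\langle y\rangle^2+\|F\|_{C^1}\log_+\frac1{|x-y|}\Big).\tag{16}$$

The solution is weakly continuous in time and has constant $L^2$ norm, so it is continuous in $L^2$. By conservation of $\int\langle x\rangle^2w$ and Scheffé's lemma, it is continuous in $L^1(\langle x\rangle^2dx)$. Hence the right side of (15) is jointly continuous in time and under rotations of $F$.

## 3. Concentration and the phase

Any $0\le g\le A\epsilon^{-2}$ satisfies, for every $x$,

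$$\int\log_+\frac\epsilon{|x-y|}\,g(y)\,dy\le C,\qquad\int\log_+\frac1{|x-y|}\,g(y)\,dy\le L\int g+C.\tag{17}$$

**Lemma 6.** For admissible data, $E=b_0L+O(1)$. At each time there is a point $x_c$ satisfying (4), with $|x_c|=r_0+O(1/L)$.

*Proof.* Let $\ell(h)=\min\{L,\log_+(|h|/\epsilon)\}$. We have the identities

$$\log_+\frac1{|h|}=L-\ell(h)+\log_+\frac\epsilon{|h|},\qquad\int\langle x\rangle w=b_0-\frac1{2b_0}\int(\langle x\rangle-b_0)^2w.$$

Combining them with Lemma 5(1) and (17),

$$E+\frac L{2b_0}\int(\langle x\rangle-b_0)^2w+\iint\ell(x-y)\,ww\le b_0L+C.$$

By (3), $E=b_0L+O(1)$ and the other two terms on the left are bounded. Choose $x_c$ with $\int\ell(x-x_c)w\le C$. Since $\ell\le L$,

$$\int\langle x\rangle^2\ell(x-x_c)\,w\le2b_0^2\int\ell(x-x_c)\,w+2L\int(\langle x\rangle-b_0)^2w\le C.$$

This proves (4). In particular, with $B_c=\{|x-x_c|<\sqrt\epsilon\}$,

$$\int_{\mathbb R^2\setminus B_c}\langle x\rangle^2w\le C/L.\tag{18}$$

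It follows that $|x_c|\le C$, and then that $r_0^2=|x_c|^2+O(1/L)$. ∎

Splitting the integral at $B_c$ and using (17) and (18), we also get

$$\int\log_+\frac1{|x-y|}\,w(y)\,dy\le C+\log_+\frac1{|x-x_c|}\qquad\text{if }|x-x_c|\ge2\sqrt\epsilon.\tag{19}$$

We now use the area-preserving coordinates $I=|x|^2/2$ and $\alpha=\arg x$. In them $b=\sqrt{1+2I}$, $\ \partial_Ib=1/b$, and $X_F=(\partial_\alpha F)\partial_I-(\partial_IF)\partial_\alpha$. The metric $|\cdot|_x$ becomes

$$\gamma^{-2}dI^2+\gamma^2d\alpha^2,\qquad\gamma(I)=|x|/\sqrt b.$$

Set

$$I_0=r_0^2/2,\qquad\Gamma=\partial_I\log\gamma,\qquad\lambda=\Gamma(I_0),\qquad\eta=L^{-1/2}.$$

Fix a smooth even function $0\le\psi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\chi$ be the odd $2\pi$-periodic function with $\chi'(\alpha)=(1+c_\eta)\psi(\alpha/\eta)-c_\eta$ on $[-\pi,\pi]$, where $0<c_\eta\le C\eta$ makes the mean of $\chi'$ zero. Then

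$$\chi(\alpha)=\alpha\ \text{ for }|\alpha|\le\eta,\qquad|\chi|\le C\eta,\qquad-C\eta\le\chi'\le1.$$

Define

$$f(I)=\big(1+\lambda(I-I_0)\big)\,\psi\Big(\frac{I-I_0}\eta\Big),\qquad F=f(I)\chi(\alpha).$$

Then $\|F\|_{C^1}\le C$ and $\|F\|_{C^2}\le C/\eta$.

The function $\Theta(t,\vartheta)=\int f(I)\chi(\alpha-\vartheta)\,w(x,t)\,dx$ is $C^1$. For $|\vartheta-\arg x_c|\le\eta/2$, Lemma 6 gives

$$\Theta=\arg x_c-\vartheta+O(1/L),\qquad\partial_\vartheta\Theta=-1+O(1/L).$$

So $\Theta(t,\cdot)$ has exactly one zero in this arc. **We define $\theta(t)$ to be that zero.** It satisfies $|q-x_c|\le C/L$.

For $t'$ near $t$, continuity in $L^1$ forces $B_c(t')$ and $B_c(t)$ to intersect. Hence $\theta(t')$ agrees, modulo $2\pi$, with the branch given by the implicit function theorem at $t$. Thus $\theta$ lifts to a $C^1$ function on $[0,\infty)$.

## 4. An identity for the speed

Fix a time, and rotate so that $\theta=0$ at that time. Define the core region and the core by

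$$B=\{|I-I_0|\le\eta,\ |\alpha|\le\eta\},\qquad v=w\mathbf 1_B.$$

Define the tail quantities

$$\mu=\int_{\mathbb R^2\setminus B}w,\qquad\tau=\frac1{b_0^2}\int_{\mathbb R^2\setminus B}\langle x\rangle^2w,\qquad\nu=\int_{\mathbb R^2\setminus B}f\chi'\,w.$$

Put $m=1-\mu$, $\ I_1=m^{-1}\int Iv$, $\ b_1=b(I_1)$ and $\gamma_1=\gamma(I_1)$. By (18) and conservation of the second moment,

$$\mu+|\nu|\le C\tau\le C/L,\qquad mb_1^2=b_0^2(1-\tau),\qquad|I_1-I_0|\le C\tau.\tag{20}$$

On $B$ use the area-preserving coordinates $z=((I-I_1)/\gamma_1,\ \gamma_1\alpha)$, and regard $v$ as a function of $z\in\mathbb R^2$. Its barycentre $\bar z$ has $\bar z_1=0$. Write $h=z-z'$ and $c_1=(z_1+z_1')/2$, so that $\iint c_1\,vv=0$. Set

$$k_1(h)=\log\frac\epsilon{|h|},\qquad k_2(h)=\frac{h_1^2-h_2^2}{|h|^2},\qquad J=\iint\log\frac1{|h|}\,vv.$$

The error terms will be measured by

$$\mathcal N=L\int|z-\bar z|^2v+\sum_{j=1}^2\Big|\iint c_1k_j(h)\,vv\Big|,\qquad\mathsf e=\frac\tau\eta+\mathcal N.$$

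Note that $\tau/\eta=\eta L\tau$. Finally, put $\Sigma=S'(r_0)/r_0$ and

$$\Lambda_E=\frac{E-S(r_0)}{b_0}=L+O(1).$$

**Proposition 7.** For admissible data,

$$J=\Lambda_E+\tfrac12L(\tau-\mu)+O(\mathsf e),\tag{21}$$

$$-4\pi b_0\dot\theta=\Lambda_E+b_0\Sigma+L(\tau-\nu)+O(\mathsf e),\tag{22}$$

$$-C\mathsf e\le L(\tau-\nu)\le L\tau+C\mathsf e,\tag{23}$$

$$|p-q|+\int|x-q|^2w\le C(\tau+\mathcal N/L).\tag{24}$$

*Proof.* **Tail.** Points outside $B$ satisfy $|x-x_c|\ge\eta/C$. By Lemma 5(1), (16) and (19), the complement of $B\times B$ contributes $O(\tau/\eta)$ to both $\iint K\,ww$ and $\iint K_F\,ww$.

**Energy.** On $B\times B$, the main terms in (12) depend on the midpoint only through $\bar I=I_1+\gamma_1c_1$. Taylor expansion in $c_1$ gives

$$K=b_1\log\frac1{|h|}+S|_{I_1}+c_1k(h)+O\Big((c_1^2+|h|^2)\log\frac1{|h|}\Big).$$

Here $k$ is a linear combination of $1$, $\log|h|$ and $k_2$ with bounded coefficients. The last two terms integrate against $vv$ to $O(\mathcal N)$, by $\iint c_1\,vv=0$ and (17). Hence

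$$b_1J=b_0\Lambda_E+O(\mathsf e).\tag{25}$$

By (20), $b_0/b_1=1+\frac12(\tau-\mu)+O(\tau^2)$. This proves (21).

**Speed.** On $B$ we have $X_F=f(I)\partial_I-\lambda\alpha\,\partial_\alpha$, with $f$ affine. Since $K$ is rotation invariant,

$$K_F=\big[f(\bar I)\partial_{\bar I}+\lambda(h_1\partial_{h_1}-h_2\partial_{h_2})\big]K\qquad\text{on }B\times B.$$

Write $|h|_c^2=H_1+H_2$, where $H_1=(\gamma_1/\gamma)^2h_1^2$ and $H_2=(\gamma/\gamma_1)^2h_2^2$. Then (12) gives

$$K_F=f\Big(\frac1b\log\frac1{|h|_c}+\partial_IS\Big)+b\,(f\Gamma-\lambda)\frac{H_1-H_2}{H_1+H_2}+O\Big(|h|^2\log\frac1{|h|}\Big),$$

with all coefficients evaluated at $\bar I$.

Our choice of $\lambda$ makes $f\Gamma-\lambda$ vanish at $I_0$, so it is $O(\tau)$ at $I_1$. The second term is therefore a bounded multiple of $c_1k_2$, plus $O(\tau+c_1^2)$. Expand the first term in $c_1$ as before. With $f_1=f(I_1)=1+O(\tau)$, we obtain

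$$\iint K_F\,ww=f_1\Big(\frac J{b_1}+\Sigma\Big)+O(\mathsf e).$$

Differentiating $\Theta(t,\theta(t))=0$ and using (15) gives

$$-4\pi\dot\theta\,(f_1m+\nu)=\iint K_F\,ww.$$

By (25) and (20),

$$\frac J{b_1}=\frac{m\Lambda_E}{b_0(1-\tau)}+O(\mathsf e),\qquad\frac{f_1m}{f_1m+\nu}=1-\nu+O(\tau^2).$$

Hence $-4\pi b_0\dot\theta=\Lambda_E(1+\tau-\nu+O(\tau^2))+b_0\Sigma+O(\mathsf e)$, which is (22).

We have $0\le f\le(1+C\eta)\langle x\rangle^2/b_0^2$ and $-C\eta\le\chi'\le1$. So $-C\eta\tau\le\nu\le(1+C\eta)\tau$, which is (23).

**Position.** Let $\bar\alpha=m^{-1}\int\alpha v$. The equation $\Theta=0$ reads

$$mf_1\bar\alpha+\lambda\int(I-I_1)(\alpha-\bar\alpha)\,v=O(\mu).$$

Thus $|\bar\alpha|\le C(\tau+\mathcal N/L)$. Also $|I_1-I_0|\le C\tau$, and the variance of $(I,\alpha)$ under $v/m$ is at most $C\mathcal N/L$. Expand $x(I,\alpha)$ about $(I_0,0)$ to first order with quadratic remainder. The tail contributes $O(\tau)$, and (24) follows. ∎

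*Proof of Theorem 1.* By (17), $\int|k_j(z-z')|v(z')\,dz'\le CL$ for $z\in B$. Moreover $|z-\bar z|\le C\eta$ on $B$, and $\int|z-\bar z|v\le m^{-1}\iint|h|\,vv$. Hence

$$\mathcal N\le CL\iint|h|\,vv.\tag{26}$$

By (18), the right side is at most $CL(\sqrt\epsilon+\eta/L)\le C\eta$. So $\mathsf e\le C\eta$. Now (22) gives (6). Estimate (24), together with $|q-x_c|\le C/L$, gives (5). Estimate (4) is in Lemma 6. ∎

## 5. Proof of Theorem 2

We stay at a fixed time and keep the notation of §4. Since $w$ is a rearrangement of $w_0$, we have $v^*\le w_0^*$. Define the deficit of the core by

$$d=\Lambda(v)-J.$$

Riesz's rearrangement inequality [LL, Theorem 3.7] gives $\iint\varphi(|h|)\,vv\ge\iint\varphi(|h|)\,v^*v^*$ for nondecreasing $\varphi$. In particular $d\ge0$. By (21), $J=L+O(1)$. So (17) gives $d\le C$, and likewise $D\le C$.

If $0\le s\varphi'(s)\le1$, then $\log s-\varphi(s)$ is nondecreasing. Riesz's inequality for this function yields

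$$\iint\varphi(|h|)\,vv\le\iint\varphi(|h|)\,v^*v^*+d.\tag{27}$$

In case (b), put $\bar\epsilon=2A\epsilon$. This bounds the diameter of the support of $w_0^*$.

**Lemma 8.** In case (b) there is a point $z_*$, with $|z_*|\le C\eta$, such that $g=v^*(\cdot-z_*)$ satisfies

$$\|v-g\|_1\le C\sqrt d,\qquad\int_{|z-z_*|\ge6\bar\epsilon}\log\Big(e+\frac{|z-z_*|}\epsilon\Big)v\le Cd.$$

*Proof.* Apply (27) with $\varphi(s)=\log_+(s/\bar\epsilon)$. There is then a point $z_0\in B$ with

$$\int\log_+\frac{|z-z_0|}{\bar\epsilon}\,v\le2d.$$

This gives the second estimate for any $z_*$ with $|z_*-z_0|\le3\bar\epsilon$. If $d\ge1/8$, take $z_*=z_0$; the first estimate is then trivial.

Otherwise let $\tilde v=v\mathbf 1_{|z-z_0|\le3\bar\epsilon}$, and let $z_*$ be its barycentre. Then $\int(v-\tilde v)\le2d$ and $\tilde m=\int\tilde v\ge1/2$. Apply (27) with $\varphi(s)=\min(s,6\bar\epsilon)^2/(72\bar\epsilon^2)$, and use $\|v^*-\tilde v^*\|_1\le2d$. This gives

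$$\iint|h|^2\,\tilde v\tilde v\le\iint|h|^2\,v^*v^*+C\epsilon^2d\le\iint|h|^2\,\tilde v^*\tilde v^*+C\epsilon^2d.$$

Dividing by $2\tilde m$,

$$\int|z-z_*|^2\tilde v-\int|z|^2\tilde v^*\le C\epsilon^2d.$$

For a planar set $V$ of finite measure,

$$\int_V|z|^2-\int_{V^*}|z|^2\ge\frac{|V\triangle V^*|^2}{4\pi}.$$

Indeed, for given $|V\triangle V^*|$, the left side is smallest when $V^*\setminus V$ and $V\setminus V^*$ are the annuli adjacent to $\partial V^*$.

Apply this to the superlevel sets of $\tilde v(\cdot+z_*)$, integrate over levels in $[0,A\epsilon^{-2}]$, and use Cauchy–Schwarz. The result is $\|\tilde v(\cdot+z_*)-\tilde v^*\|_1^2\le Cd$. Hence $\|v-g\|_1\le C\sqrt d+4d\le C\sqrt d$. ∎

**Lemma 9.** In both cases, $\mathcal N\le C(\eta d+\rho)$.

*Proof.* **Case (a).** Since $\log_+t\le t^2$,

$$\iint\log_+\frac{|h|}s\,w_0^*w_0^*\le\frac{2A\epsilon}{s^2}.\tag{28}$$

With $\varphi(s)=\log_+(s/\epsilon^{1/3})$, (27) then gives $\iint\varphi(|h|)\,vv\le d+C\epsilon^{1/3}$. On $B\times B$ we have $|h|\le\epsilon^{3/10}+C\eta L^{-1}\varphi(|h|)$. Inserting this in (26) proves the claim.

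**Case (b).** The function $s^2/\log(e+s/\epsilon)$ is increasing, and $|z-z_*|\le C\eta$ on $B$. So Lemma 8 gives

$$L\int|z-\bar z|^2v\le L\int|z-z_*|^2v\le C(L\epsilon^2+\eta^2d).$$

Let $\omega(z)=(\epsilon+|z-z_*|)\log(e+|z-z_*|/\epsilon)$. Lemma 8 also gives

$$W:=\int\omega\,|v-g|\le C(\epsilon\sqrt d+\eta d)\le C(\eta d+L\epsilon^2).\tag{29}$$

It remains to show that $|\iint c_1k_j\,vv|\le CW$.

Since $\int z_1v=0$ and $g$ is radial about $z_*$,

$$m|z_{*,1}|=\Big|\int(z_1-z_{*,1})(v-g)\Big|\le W.\tag{30}$$

Also $|\iint k_j\,vv|\le C$; for $j=1$ this integral equals $J-m^2L$. We may therefore replace $c_1k_j$ by

$$P(z,z')=(c_1-z_{*,1})\,k_j(h).$$

This kernel is symmetric, and it is odd under simultaneous reflection of $z,z'$ through $z_*$. Hence $\iint P\,gg=0$, and

$$\iint P\,vv=\iint P(z,z')\,(v-g)(z)\,(v+g)(z')\,dz\,dz'.$$

Considering $|h|\ge\epsilon$ and $|h|<\epsilon$ separately gives

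$$|P|\le C\big(\omega(z)+\omega(z')\big)+\omega(z)\log_+\frac\epsilon{|h|}.$$

By (17), $|\iint P\,vv|\le CW+C\|v-g\|_1\int\omega(v+g)$. Finally, $\int\omega(v+g)\le W+C\epsilon$ and $\|v-g\|_1\le\min(2,W/\epsilon)$. So $|\iint P\,vv|\le CW$. ∎

*Proof of Theorem 2.* The density $w_0^*\otimes w_0^*-v^*\otimes v^*$ is nonnegative and has mass $2\mu-\mu^2$. Since $\log\frac1{|h|}\ge\log\frac1s-\log_+\frac{|h|}s$ for every $s>0$,

$$\Lambda(w_0)-\Lambda(v)\ge(2\mu-\mu^2)\log\frac1s-\iint\log_+\frac{|h|}s\,w_0^*w_0^*.$$

In case (a), take $s=\epsilon^{1/4}$. By (28), the right side is at least $\frac12L\mu-C\tau-C\rho$. In case (b), take $s=\bar\epsilon$. The right side is then at least $2L\mu-C\tau$.

By (21) and $D=\Lambda(w_0)-\Lambda_E$,

$$D=\Lambda(w_0)-\Lambda(v)+d+\tfrac12L(\tau-\mu)+O(\mathsf e).$$

By Lemma 9, $\mathsf e\le C\eta(L\tau+d)+C\rho$. Combining these bounds gives

$$(1-C\eta)\Big(d+\tfrac12L\tau+\varkappa L\mu\Big)\le D+C\rho,\qquad\varkappa=\begin{cases}0&\text{in case (a)},\\3/2&\text{in case (b)}.\end{cases}\tag{31}$$

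Consequently $D\ge-C\rho$, and

$$d\le C(D_++\rho),\qquad\mathsf e\le C(\eta D_++\rho),\qquad L\tau\le2D+C(\eta D_++\rho).$$

Equation (22) can be written as

$$-4\pi b_0(\dot\theta+\Omega)=-D+L(\tau-\nu)+O(\mathsf e).\tag{32}$$

By (23), the right side lies between $-D_+$ and $D_+$, up to $O(\eta D_++\rho)$. This is (9). Estimate (10) follows from (24).

For (11), Lemma 8 and $\|w_0^*-v^*\|_1=\mu$ give

$$\|w-w_0^*(|z(\cdot)-z_*|)\|_1\le C\sqrt d+2\mu.$$

Here the chart $z$ is extended to a fixed neighbourhood of $q$, and the profile is zero outside that neighbourhood.

Let $x_*$ be the point with coordinates $z_*$. By (29) and (30), $|z_{*,1}|\le C\sqrt d$. Hence, for $|x-x_*|\le C\epsilon$,

$$|z(x)-z_*|=\big(1+O(\epsilon+\sqrt d)\big)\,|x-x_*|_{x_*}.$$

Corresponding superlevel sets of $w_0^*(|z(\cdot)-z_*|)$ and $w_0^*(|\cdot-x_*|_{x_*})$ therefore differ by relative area $O(\epsilon+\sqrt d)$. Integrating over levels proves (11). ∎

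## 6. Proof of Corollary 3

Riesz's inequality, after an area-preserving linear change of variables, gives $D_\zeta\ge0$. We have $r_0=r+O(\epsilon^2)$ and $\Lambda(w_0)=L+\Lambda(\zeta)$. So $\Omega=\Omega_\epsilon+O(\epsilon^2L)$.

By (12) in Cartesian coordinates, with $c=x_0+\epsilon(x+y)/2$,

$$E=\iint\Big[b(c)\Big(L+\log\frac1{|x-y|_c}\Big)+S(c)\Big]\zeta\zeta+O(\epsilon^2L).$$

Expand in $c$ about $x_0$. The linear term containing $L$ vanishes because $\int x\zeta=0$. The other linear terms are $O(\epsilon)$, and they vanish if $\zeta$ is even.

Thus $D=D_\zeta+O(\epsilon)$ in general. For a round core, $\zeta$ is even and $D_\zeta=0$, so $D=O(\epsilon^2L)$. In either case the data are admissible and satisfy (b).

Since $p(0)=x_0$,

$$|p(t)-x_0e^{-i\Omega_\epsilon t}|\le|p(t)-q(t)|+|p(0)-q(0)|+r_0\int_0^t|\dot\theta+\Omega_\epsilon|.$$

Now apply (9) and (10), and note that $\int|x-p|^2w\le\int|x-q|^2w$. ∎

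## 7. Proof of Theorem 4

We first show that, away from the circle $|x|=r_0$, the fast rotation of the core nearly freezes the radial distribution of vorticity.

**Lemma 10.** Let $w_0$ be admissible with $r_0$ fixed, and let $\varphi\in C_c^\infty((0,\infty)\setminus\{I_0\})$. For small $\epsilon$,

$$\Big|\int\varphi(I)\,(w(t)-w_0)\Big|\le C_\varphi\frac{1+t}{L^2}.$$

*Proof.* By rotation invariance,

$$K_\varphi(x,y)=-\big(\varphi'(I(x))-\varphi'(I(y))\big)\,\partial_\alpha K(x,y),$$

where $\partial_\alpha$ acts on $x$. Near the diagonal this is bounded, since $|\nabla K|\le C/|x-y|$. Together with (16), this gives $|K_\varphi|\le C\langle x\rangle^2\langle y\rangle^2$.

Pairs with both points in $B_c$ contribute nothing to (15). Pairs with both points outside $B_c$ contribute $O(L^{-2})$, by (18). In mixed pairs we may replace the point in $B_c$ by $q$, at a cost of $O(L^{-2})$. Hence

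$$\frac d{dt}\int\varphi\,w=\frac{G(t)}{2\pi}+O(L^{-2}),\qquad G(t)=\int\varphi'(I)\,\partial_\alpha K(x,q(t))\,w=O(1/L).$$

Let $H(t)=\int\varphi'(I)K(x,q(t))\,w$, which is $O(1/L)$. Its test function has bounded $C^2$ norm and is supported at a fixed distance from $x_c$. By (15), (16), (18) and (19),

$$\dot H=-\dot\theta\,G+O(1/L).$$

By (6), it follows that $G=4\pi b_0L^{-1}\dot H+O(L^{-2})$. Integrating in time proves the lemma. ∎

*Proof of Theorem 4.* Constants may now depend on $r_0,r_s,D_0$. Let $\kappa>0$ range over a compact interval, and put $\mu_0=\kappa/L$. Let $w_0$ equal $(\pi\epsilon^2)^{-1}$ on the following two sets, and zero elsewhere:

- the disc of area $\mu_0\pi\epsilon^2$ centred at $(r_s,0)$;
- the ellipse $\{|x-x_1|_{x_1}^2<(1-\mu_0)\epsilon^2\}$, where $x_1=(r_1,0)$.

Choose $r_1$ near $r_0$ so that the second moment is exactly $r_0^2$. Then $r_1$ depends continuously on $\kappa$, and

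$$\langle r_1\rangle=b_0\Big(1+\frac{\kappa(1-Q)}{2L}+O(L^{-2})\Big).$$

We have $\Lambda(w_0)=L+\frac14$. By Lemma 5, the self-energy of the disc and its interaction with the ellipse are $O(1/L)$. The calculation in §6 then gives

$$E=(1-\mu_0)^2\langle r_1\rangle\big(L+\tfrac14\big)+S(r_0)+O(1/L).$$

Hence $D=\frac12\kappa(3+Q)+O(1/L)$. By the intermediate value theorem, we can choose

$$\kappa=\frac{2D_0}{3+Q}+O(1/L)$$

so that $D=D_0$ exactly. These data are admissible and satisfy (b) for a fixed $A$.

Choose $0\le\varphi\le1$ as in Lemma 10, equal to $1$ near $r_s^2/2$. For small $\epsilon$ its support is disjoint from that of $f$. Apply Lemma 10 to $\varphi$ and to $(1+2I)\varphi$. Uniformly for $t\le T_\epsilon$,

$$L\mu\ge L\int\varphi\,w=\kappa+o(1),\qquad L\tau\ge\kappa Q+o(1).$$

On the other hand, (31) gives

$$\tfrac32L\mu+\tfrac12L\tau\le D_0+o(1)=\tfrac32\kappa+\tfrac12\kappa Q+o(1).$$

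So both lower bounds are equalities up to $o(1)$. In particular $|\nu|\le C(\mu-\int\varphi\,w)=o(1/L)$. Substituting in (32),

$$-4\pi b_0(\dot\theta+\Omega)=-D_0+\kappa Q+o(1)=D_0\,\frac{Q-3}{Q+3}+o(1).\qquad∎$$
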